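# Artifact-free inversion of restricted ray transforms beyond the Bolker condition, and a dichotomy for dynamic helical tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich constructed an artifact-free parametrix for the cone beam transform of a deforming object, assuming that every covector has a non-critical view. We prove sharp Sobolev stability and construct a parametrix under a strictly weaker hypothesis. It allows covectors all of whose views are tangential or shared with other singularities. We then treat small motions in helical scanning, where Katsevich's hypothesis always fails. For an open dense set of velocity fields, an explicit sign condition decides between stability with loss of half a derivative and the absence of any Sobolev estimate.

## 1. Setting and results

Let $d\ge2$, let $K\subset\mathbb R^d$ be compact, and let $I$ be a finite union of bounded open intervals. For $s$ near $\overline I$ we are given a source $z(s)$, a diffeomorphism $\psi_s$ of $\mathbb R^d$ and a weight $w(s,x)>0$. All are smooth in all variables, and $z(s)\notin\psi_s(K)$. For $f\in\mathcal E'(K)$ and $(s,q)\in I\times S^{d-1}$, put
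$$
x_{s,q}(t)=\psi_s^{-1}(z(s)+tq),\qquad Xf(s,q)=\int_0^\infty w(s,x_{s,q}(t))\,f(x_{s,q}(t))\,dt .
$$
For $d=3$ this is the transform of [K2]. Fix a smooth $\chi(s)$ that is positive on $I$ and zero elsewhere. We regard $\chi Xf$ as a distribution on $\mathbb R^d$ through $(s,q)\mapsto e^sq$.

For a covector $p=(x,\xi)\in K\times S^{d-1}$, write $-p=(x,-\xi)$ and
$$
\beta(s,x)=\frac{\psi_s(x)-z(s)}{|\psi_s(x)-z(s)|},\qquad \dot\gamma=(d\psi_s)^{-1}\beta,\qquad \tau(s,p)=\xi\cdot\dot\gamma(s,x).
$$
A *view* of $p$ is a time $s$ with $\tau(s,p)=0$. Given a view, write $x=x_{s,q}(t_0)$ and set
$$
\eta=d\psi_s(x)^{-T}\xi,\qquad b(t)=-\eta\cdot(\partial_s\beta)(s,x_{s,q}(t)),\qquad Z=\{t:\ x_{s,q}(t)\in K,\ b(t)=b(t_0)\}.
$$
The normalized covectors $(x_{s,q}(t),d\psi_s^T\eta)$, $t\in Z$, are the *mirrors* of $p$ at this view. They include $p$, and they all produce the same singularity in the data.

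**Definition.** The view is *simple* if $Z=\{t_0\}$ and $b'(t_0)\ne0$. It is *tame* if, near $Z$, the function $b-b(t_0)$ is a positive smooth multiple of a single nonzero polynomial
$$
Q(t)=c_0+c_1t+c_2t^2+c_3t^3,\qquad c_3\le 0 .
$$
Let $W\subset K\times S^{d-1}$ be the set of covectors that have no simple view in $I$.

### Previous results

The hypothesis $\Theta\notin\overline{\Xi_{crit}}$ in Katsevich's main theorem [K2, Theorem 3.1] requires a simple view of every covector. Thus it requires $W=\varnothing$. Under this hypothesis he constructs an explicit operator whose composition with $X$ is pseudodifferential with principal symbol $1$. He notes that helical scanning is not covered.

Simplicity of a view is the pointwise Bolker condition. That condition also underlies the results on planar dynamic tomography in [HQ], on generic stability in [HZ], and on analytic regularity and uniqueness in [MST, HS].

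When it fails, normal operators acquire additional singularities [GU, Ch], and mirror singularities can cancel [SU, MSU]. Nondegenerate mirrors can sometimes be separated by following them into a region of known regularity [SU], or by a determinant condition on the weight [MSU, HMS]. Overdetermined families of curves offer further possibilities [FSU, UV]. These recovery results all use a nondegenerate view of the covector being recovered. The survey [JR, Q3] lists stable separation of several branches as an open direction.

For a motionless object, exact formulas give stability for the helix [Fi, K1]. I know of no earlier global stability theorem for general curved rays that allows covectors with only tangential views.

### New results

**Hypothesis (H).** The set $W$ is a disjoint union of compact sets $\pm W_1,\dots,\pm W_J$, with $J\ge0$. There are intervals $[a_j,a_j']\subset I$ such that for every $p\in W_j$:

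* **(H1)** $\tau(a_j,p)<0<\tau(a_j',p)$, and the views of $p$ in $[a_j,a_j']$ form a null set.
* **(H2)** These views are tame.
* **(H3)** At these views, no mirror of $p$ lies in $-W_j$ or in $\pm W_i$ with $i>j$.

Katsevich's hypothesis is the case $J=0$. Hypothesis (H) assumes no smallness of the motion and does not involve the weight.

**Theorem 1.** Assume (H). Then $\mathcal N=\{f\in\mathcal E'(K):\chi Xf=0\}$ is a finite-dimensional space of smooth functions. Let $\Pi$ be the $L^2$ projection onto it.

**(a)** Let $r\in\mathbb R$. If $f\in\mathcal E'(K)$ and $\chi Xf\in H^{r+1/2}$, then $f\in H^r$ and
$$
\|f-\Pi f\|_{H^r}\le C_r\|\chi Xf\|_{H^{r+1/2}}. \tag{1}
$$
The least squares solution operator $L_r:H^{r+1/2}\to H^r$ is bounded, and $L_r\chi Xf=f-\Pi f$ for such $f$. If $K$ has interior points, $1/2$ cannot be lowered.

**(b)** There is a single linear operator $L$, bounded $H^{r+1/2}\to H^{r-\delta}$ for all $r\in\mathbb R$ and $\delta>0$, such that $L\chi X-\mathrm{Id}$ is smoothing on $\mathcal E'(K)$. Thus $L\chi X$ has complete symbol $1$.

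**(c)** For an open dense set of motions and weights in a $C^\infty$ neighborhood of $(\psi,w)$, one has $\|f\|_{L^2}\le C\|\chi Xf\|_{H^{1/2}}$ for all $f\in L^2(K)$.

For the second theorem, let $z(s)=(\cos s,\sin s,\kappa s)$ with $\kappa>0$, and let $K$ be a convex body in $\{x_1^2+x_2^2<1\}$. Let $I$ be an interval such that every plane meeting $K$ strictly separates two points of $z(I)$. By compactness, this holds once $I$ contains a sufficiently large fixed interval.

The binormal of the helix is
$$\mathbf n(s)=(\kappa\sin s,-\kappa\cos s,1)/\sqrt{1+\kappa^2}.$$
For $x\in K$, the function $\mathbf n(s)\cdot(x-z(s))$ has negative derivative and exactly one zero $s(x)$. So $x$ lies in exactly one osculating plane. Let $q(x)$ be the unit vector from $z(s(x))$ to $x$.

Consider a smooth family of motions $\psi^\epsilon$ with $\psi^0_s=\mathrm{Id}$. Its velocity field is
$$U^\epsilon=(\partial_s\psi_s^\epsilon)\circ(\psi_s^\epsilon)^{-1}=\epsilon V+O(\epsilon^2).$$
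Define
$$
k_j(x)=\frac{d^j}{dt^j}\Big|_{t=0}\mathbf n(s(x))\cdot V\big(s(x),x+tq(x)\big),\qquad j=2,3 .
$$

**Theorem 2.** For all sufficiently small $\epsilon>0$, the set $W$ contains a covector over every point of $K$, and the following hold for every weight.

**(S)** Suppose $k_3<0$ at every zero of $k_2$ in $K$. Then (H) holds, so Theorem 1 applies. If $\psi^\epsilon$ and $w$ are also real-analytic, then $\mathcal N=0$.

**(U)** Suppose $k_3>0$ at some zero of $k_2$ in the interior of $K$. Then there is a nonsmooth $f\in\mathcal E'(K)$ with $\chi Xf\in C^\infty$. Moreover, there are no $r,M,C$ such that
$$
\|f\|_{H^r}\le C\big(\|\chi Xf\|_{H^M}+\|f\|_{H^{r-1}}\big) \tag{2}
$$
for all smooth $f$ supported in $K$.

The conditions on $V$ in (S) and (U) are open in $C^\infty$, and their union is dense.

For example, the parabolic flow $\psi_s^\epsilon(x)=x+\epsilon s(0,0,x_1^2+x_2^2)$ has $k_2>0$. With $w=1$ it is therefore exactly and stably invertible for small $\epsilon>0$.

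Next let $K$ be a small ball about $(0,0,\kappa\pi)$ and let $V=(0,0,x_1^3)$. Then $k_3>0$ on $K$, and $k_2=0$ at the center. So $V$ satisfies (U), while $-V$ satisfies (S). For this $V$, the proof in Section 6 verifies all of (H) except the sign of $c_3$. Hence the condition $c_3\le0$ cannot be dropped from Theorem 1.

The operators $L_r$ and $L$ are not closed-form backprojections. The constants in (S) may depend on $\epsilon$. Hypothesis (H) is not necessary in general, as the motionless helix shows.

**Method.** We estimate the energy carried by the covectors with $\tau(s,p)>0$. Its time derivative is a commutator with the Hilbert transform along the rays. At a tame view, the leading part of this commutator is a data term minus a sum of squares. Gronwall's inequality then prevents an undetected singularity from crossing $\tau=0$.

The classical ingredients are positive commutators, Bezoutians, and the defect measures of Gérard and Tartar [Ge, Ta]. The use of the Hilbert transform along rays goes back to Gelfand and Graev. The cancellation construction in (U) is that of [SU, MSU].

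## 2. Preliminaries

**The canonical relation.** In a chart on $S^{d-1}$, the kernel of $X$ is a positive smooth multiple of $\delta(q-\beta(s,x))$. So $X$ is an elliptic Fourier integral operator (FIO) of order $-1/2$. It relates $(x_{s,q}(t),d_x\beta^T\eta)$ to the data covector $(s,q;b(t),\eta)$. The relation is locally a canonical graph exactly where $b'(t)\neq0$. Being a pull-back followed by a push-forward, $\chi X$ is bounded on $H^r\cap\mathcal E'(K)$ with values in $H^r$, for every $r$.

Differentiate $d_x\beta\,\dot\gamma=0$ in $s$, pair with $\eta$, and use $d_x\beta^T\eta=\xi/t_0$. At a view this gives
$$
\partial_s\tau(s,p)=t_0\,b'(t_0). \tag{3}
$$
By the implicit function theorem and compactness of $K$, having a simple view is an open condition on $(p,\psi)$. In particular, $W=-W$ is compact.

**Frequency weights.** Call a family of positive smooth functions $m$ on $[1,\infty)$ *uniform* if $|(\lambda\partial_\lambda)^k\log m|\le C_k$ for all $k\geq1$, with constants independent of $m$. Put
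$$\|f\|_{(m,a)}=\|\langle D\rangle^a m(\langle D\rangle)f\|_{L^2}.$$
The pseudodifferential calculus with the order functions $m(\langle\xi\rangle)$ holds uniformly over such a family [Hö, Ch. XVIII]. An operator that is bounded $H^{r+a}\to H^r$ for all $r$ is uniformly bounded from $\|\cdot\|_{(m,a)}$ to $\|\cdot\|_{(m,0)}$, by dyadic decomposition and Schur's test.

**Defect measures** [Ge, Ta]. Suppose $F_n\rightharpoonup0$ in $L^2$. Along a subsequence there is a positive measure $\mu$ on the cosphere bundle such that
$$\langle BF_n,F_n\rangle\to\int\sigma(B)\,d\mu$$
for every classical compactly supported $B$ of order zero. A pair of sequences has a positive semidefinite matrix of such measures.

Suppose $B_n$ is bounded in $\Psi^0$ and $|\sigma(B_n)|\le c$, where $c\ge0$ is smooth and homogeneous of degree zero. By the sharp Gårding inequality, every defect measure of $B_nF_n$ is at most $c^2\mu$. The same holds with both inequalities reversed.

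## 3. Two lemmas

**Lemma 3.** Let $Z\subset\mathbb R$ be finite and nonempty, and let $b(\alpha,t)$ be real and smooth near $\{\alpha_0\}\times Z$. Suppose that near $Z$, the function $b(\alpha_0,t)-\sigma_0$ is a positive multiple of a polynomial $Q$ as in the definition of tame, with $Q|_Z=0$. Then there are smooth real functions $\rho>0$ and $\varphi_1,\varphi_2,\varphi_3$ such that, near $\{\alpha_0\}\times Z\times Z$,
$$
\rho(\alpha,t,t')\,\frac{b(\alpha,t)-b(\alpha,t')}{t-t'}=1-\sum_j\varphi_j(\alpha,t)\varphi_j(\alpha,t'). \tag{4}
$$

*Proof.* We first write
$$b-\sigma_0=Q_\alpha(h(\alpha,t)),$$
where $Q_\alpha$ is a smooth family of polynomials of degree $k=\deg Q$ with $Q_{\alpha_0}=Q$. The function $h$ will satisfy $h_t>0$, and $h(\alpha_0,t)=t$ for $t\in Z$. At most one point $t_1\in Z$ is a multiple root of $Q$.

* If $t_1$ is triple, we use [Hö, Theorem 7.5.13]. It says that a smooth real family with a zero of order three can be written as $\pm T^3/3+A_1(\alpha)T+A_0(\alpha)$, where $T_t>0$ and $T,A_0,A_1$ vanish at the base point. An affine change of $T$ gives $h$ and $Q_\alpha$ near $t_1$.
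* If $t_1$ is double, the Morse lemma with parameters gives $b-\sigma_0=A_0(\alpha)\pm T(\alpha,t)^2$ and $Q(h)=\pm T_0(h)^2$. The signs agree, and we may take $T_t,T_0'>0$. Put $h=T_0^{-1}\circ T$ and $Q_\alpha=Q+A_0(\alpha)$.
* If no point of $Z$ is a multiple root, put $Q_\alpha=Q$.

At the simple roots, the implicit function theorem now gives $h$. There $h_t>0$ because $b_t$ and $Q'$ have the same sign. It follows that $(h(t)-h(t'))/(t-t')$ is smooth and positive near $Z\times Z$.

Put $\mathbf h=(1,h,\dots,h^{k-1})$. Define a symmetric form $\mathcal B_\alpha$ on $\mathbb R^k$ by
$$\mathcal B_\alpha(\mathbf h,\mathbf h')=\frac{Q_\alpha(h)-Q_\alpha(h')}{h-h'}.$$
There is a linear form $\ell$ such that $\ell(\mathbf h)>0$ for $h\in Z$ and $\mathcal B_{\alpha_0}$ is negative definite on $\ker\ell$. Indeed, for small $\delta>0$ we can choose as follows.

* If $k=1$, take $\ell=x_0$.
* If $k=2$, the quadratic form is $c_1x_0^2+2c_2x_0x_1$. Take $\ell=x_0+\delta c_2x_1$. On $\ker\ell$ the form equals $(c_1\delta^2-2\delta)c_2^2x_1^2$.
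* If $k=3$, translate $h$ so that $c_2=0$. The form is $c_1x_0^2+2c_3x_0x_2+c_3x_1^2$. Take $\ell=x_0-\delta x_2$. On $\ker\ell$ the form equals $c_3x_1^2+(c_1\delta^2+2c_3\delta)x_2^2$, and $c_3<0$.

After multiplying $\ell$ by a large constant, $\ell^2-\mathcal B_\alpha$ is positive definite for $\alpha$ near $\alpha_0$. It therefore equals $\sum_j\ell_{j,\alpha}^2$, with linear forms depending smoothly on $\alpha$. Then (4) holds with
$$
\rho=\frac{t-t'}{h-h'}\,\frac1{\ell(\mathbf h)\ell(\mathbf h')},\qquad \varphi_j=\frac{\ell_{j,\alpha}(\mathbf h)}{\ell(\mathbf h)}.\qquad\square
$$

Use variables $(Y,t)\in\mathbb R^d\times\mathbb R$, with duals $(\zeta,\omega)$. Let $A(t,t')$ be a smooth family of classical operators of order zero in $Y$, with kernels compactly supported in all variables. Write $a(Y,\zeta;t,t')$ for its principal symbol. Let $T_A$ be the operator whose kernel in $(t,t')$ is
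$$
\frac{i}{2\pi}\,\frac{A(t,t')}{t-t'+i0}.
$$
Without the factor $A$, this is the kernel of the projection $1_{D_t>0}$.

**Lemma 4.** The operator $T_A$ is bounded on $L^2$. Let $y_n,y_n'\rightharpoonup0$ in $L^2$ be supported in a fixed compact set, with joint defect measure $(\nu_{kl})$. If $\nu_{11}$ gives no mass to $\{\omega=0\}\cup\{\zeta=0\}$, then
$$
\langle T_Ay_n,y_n'\rangle\to\int_{\omega>0}a(Y,\zeta;t,t)\,d\nu_{12}.
$$

*Proof.* Expand $A=\sum A_{kl}e_k(t)e_l(t')$ in a Fourier series, where the $e_k$ are exponentials times a fixed cutoff. The coefficients decrease rapidly. So
$$T_A=\sum A_{kl}\,e_k1_{D_t>0}\,e_l$$
converges in operator norm, and it suffices to treat one term.

Let $c(\zeta,\omega)\in[0,1]$ be a classical symbol vanishing conically near $\{\omega=0\}\cup\{\zeta=0\}$. Since
$$\|(1-c(D))y_n\|^2\to\int(1-c)^2d\nu_{11},$$
we may replace $y_n$ by $c(D)y_n$ with arbitrarily small error. Also $[e_l,c(D)]y_n\to0$. Finally, $A_{kl}1_{D_t>0}c(D)$ is a classical pseudodifferential operator in $(Y,t)$. Apply the definition of the defect measure and let $c\uparrow1$ off the excluded set. $\square$

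## 4. The compactness statement

**Proposition 5.** Assume (H). Let $\{m_n\}$ be uniform, and let $f_n\in\mathcal E'(K)$ satisfy
$$
\|f_n\|_{(m_n,0)}\le1,\qquad \|f_n\|_{(m_n,-1/2)}\to0,\qquad \|\theta Xf_n\|_{(m_n,1/2)}\to0\ \text{ for all }\theta\in C_c^\infty(I).
$$
Then $\|f_n\|_{(m_n,0)}\to0$. The same holds with $X_nf_n$ in place of $Xf_n$, where $X_n$ is defined by $(\psi_n,w_n)\to(\psi,w)$ in $C^\infty$.

*Proof.* We first keep $X$ fixed. We may assume that $f_n$ is real and, by rescaling, that $m_n(1)=1$. We pass to subsequences freely.

Put $F_n=m_n(\langle D\rangle)f_n$. Then $F_n\rightharpoonup0$. By pseudolocality, $F_n\to0$ in $L^2$ outside any neighborhood of $K$. Its defect measure $\mu$ is therefore supported in $K\times S^{d-1}$ and has mass $\lim\|F_n\|^2$. It is invariant under $p\mapsto-p$, because $F_n$ is real. We must show that $\mu=0$.

### Step 1. The measure is supported in $W$

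Let $p$ have a simple view. Near the corresponding point of the canonical relation, $X$ is an elliptic graph FIO. Let $G$ be a microlocal inverse there, of order $1/2$ and with small microsupport.

No other covector over $K$ is related to the same data covector. Hence, on $\mathcal E'(K)$, the operator $B=GX$ is pseudodifferential of order zero and elliptic at $p$. The assumptions give $\|Bf_n\|_{(m_n,0)}\to0$. Commuting $B$ with $m_n(\langle D\rangle)$ gives $BF_n\to0$. So $p\notin\operatorname{supp}\mu$.

We now argue by induction on $j$. Assume $\operatorname{supp}\mu\subset\bigcup_{i\ge j}\pm W_i$. By symmetry it suffices to prove $\mu(W_j)=0$. Put
$$\Sigma_s=\{p:\tau(s,p)>0\},\qquad e(s)=\mu(W_j\cap\Sigma_s).$$

### Step 2. A local energy inequality

**Claim.** Let $s_0\in(a_j,a_j')$ be a view of $p_0\in W_j$. There are a neighborhood $\mathcal O$ of $p_0$ and a bounded function $E$, defined near $s_0$, such that
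$$
C^{-1}\mu(\mathcal O\cap\Sigma_s)\le E(s)\le Ce(s)\ \text{ a.e.},\qquad E'\le Ce\ \text{ in }\mathcal D'. \tag{5}
$$

*Coordinates.* Use a chart on $S^{d-1}$, and write $Y=(s,q)$ and $\zeta=(\sigma,\eta)$. Let $(Y_0,\zeta_0)$ be the data covector of the view, scaled so that $|\eta_0|=1$. Let $Z$ be its finite set of mirror parameters. Put
$$
(Y,t)=\Phi(s,x)=\big(s,\ \beta(s,x),\ |\psi_{s_0}(x)-z(s_0)|\big).
$$
These are coordinates for $Y$ near $Y_0$ and $t$ in an interval containing all its values on $K$. After shrinking the neighborhood of $Y_0$, they cover every point of $K$ on the rays in question.

Let $\tilde f_n=(1\otimes f_n)\circ\Phi^{-1}$. Then $Xf_n=\int w_1\tilde f_n\,dt$ with a smooth $w_1>0$. Set $u_n=\chi_1(Y)w_1\tilde f_n$, where $\chi_1$ is a cutoff equal to $1$ near $Y_0$.

The coordinate $t$ does not depend on $s$. So differentiation in $s$ at fixed $x$ becomes $\partial_s+v\cdot\partial_q$, where $v=\partial_s\beta$. The operator
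$$
P=\partial_s+v\cdot\partial_q+\tfrac12\operatorname{div}_qv
$$
is thus a family $P_t$ of skew-symmetric operators in $Y$. Its principal symbol is $i(\sigma-b)$, where $b(Y,\eta,t)=-\eta\cdot v(Y,t)$. Moreover, $Pu_n$ is a fixed smooth multiple of $\tilde f_n$.

Let $\iota(s,p)$ be the direction of the covector $(s,x;0,\xi)$ in the new coordinates. At $\iota(s,p)$ we have $\sigma=b$, and $\omega$ has the sign of $\tau(s,p)$. Put $\tilde\mu=\iota_*(ds\otimes\mu)$.

*Localization.* Take cutoffs $g_1(Y,\zeta)$, $g_2(t)$ and $g_3$, with values in $[0,1]$. They equal $1$ conically near $(Y_0,\zeta_0)$, near $Z$, and near $0$, respectively. Put $g=g_1g_2\,g_3(\omega/|\zeta|)$. Choose the supports, shrinking that of $g_1$ last, so that the following hold.

1. On $\operatorname{supp}g_1$ we have $\chi_1=1$ and $\eta\ne0$. Identity (4), with $\alpha=(Y,\eta/|\eta|)$, holds near $\operatorname{supp}g_1\times(\operatorname{supp}g_2)^2$. This uses (H2).
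2. If $p\in\operatorname{supp}\mu$ and $\iota(s,p)\in\operatorname{supp}g$, then $s\in(a_j,a_j')$ and $p\in W_j$. This uses (H3), since such a $p$ is close to a mirror of $p_0$.
3. If $(Y,\zeta)\in\operatorname{supp}g_1$, $\Phi^{-1}(Y,t)\in I\times K$ and $\sigma=b(Y,\eta,t)$, then $g_2=1$ near $t$.

Define
$$
\tilde y_n=g_1(Y,D_Y)\,m_n(\langle D_Y\rangle)\,g_3(D_t/\langle D_Y\rangle)\,u_n,\qquad y_n=g_2(t)\tilde y_n .
$$
These are pseudodifferential operators in all variables, because $|\omega|\le C\langle\zeta\rangle$ on their supports.

Since $g_3(0)=1$,
$$\int\tilde y_n\,dt=g_1(Y,D_Y)m_n(\langle D_Y\rangle)\chi_1Xf_n\to0\quad\text{in }H^{1/2}.$$
By condition 3, the operator defining $(1-g_2)\tilde y_n$ is microsupported where either $P$ is elliptic or $x\notin K$. Hence $(1-g_2)\tilde y_n$ is obtained from $f_n$ by uniformly smoothing operators, with rapid decay in $t$. As $f_n\to0$ in a fixed Sobolev space, we obtain
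$$
\Big\|\int y_n\,dt\Big\|_{H^{1/2}}\to0. \tag{6}
$$

*The measures of $y_n$ and $Py_n$.* Let $\chi_0(s)$ be a cutoff equal to $1$ at all times considered. We have
$$\big|m_n(\langle(\sigma,\xi)\rangle)/m_n(\langle\xi\rangle)-1\big|\le C\langle\sigma\rangle^C\langle\xi\rangle^{-1}.$$
Therefore $m_n(\langle D_{s,x}\rangle)(\chi_0\otimes f_n)$ differs from $\chi_0\otimes F_n$ by $o(1)$ in $L^2$. Its defect measure is $\chi_0^2\,ds\otimes\mu$, carried by the covectors $(s,x;0,\xi)$.

Up to the change of variables $\Phi$, both $y_n$ and $Py_n$ are obtained from this sequence by bounded families in $\Psi^0$, microsupported in $\operatorname{supp}g$. For $Py_n$, this is seen by commuting $P$ through the localizing operator. For $y_n$, the principal symbol is comparable to $g$, because $m_n$ takes comparable values at comparable frequencies. So the defect measures $\nu$ of $y_n$ and $\nu'$ of $Py_n$ satisfy
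$$
C^{-1}g^2\tilde\mu\le\nu,\qquad \nu+\nu'\le C\,1_{\operatorname{supp}g}\,\tilde\mu. \tag{7}
$$
By condition 2, (H1) and Fubini's theorem, these measures give no mass to $\{\omega=0\}$. They also vanish near $\{\zeta=0\}$. Lemma 4 therefore applies to both sequences.

*The commutator.* Let $\tilde g_1,\tilde g_2$ be slightly larger cutoffs, equal to $1$ on the supports of $g_1,g_2$. Choose $A(t,t')$ with principal symbol
$$a=\tilde g_1^2\,\tilde g_2(t)\tilde g_2(t')\,\rho(Y,\eta/|\eta|,t,t').$$
From $P_tA-AP_{t'}=[P_t,A]+A(P_t-P_{t'})$ we get
$$[P,T_A]=T_{A_1}+S.$$
Here $A_1=[P_t,A]$ has order zero, and $S$ has the kernel
$$
S(t,t')=\frac i{2\pi}A(t,t')\frac{P_t-P_{t'}}{t-t'},
$$
which is smooth in $(t,t')$. By (4), the principal symbol of $S(t,t')$ is
$$
\frac a{2\pi}\,\frac{b(t)-b(t')}{t-t'}=\frac{|\eta|}{2\pi}\,\tilde g_1^2\,\tilde g_2(t)\tilde g_2(t')\Big(1-\sum_{l=1}^3\varphi_l(t)\varphi_l(t')\Big).
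$$

Let $\theta=\theta_1^2$, where $\theta_1(s)$ is a real test function supported near $s_0$. Put $\varphi_0=1$ and
$$
R_ly=\int \operatorname{Op}\big(\theta_1\tilde g_1(|\eta|/2\pi)^{1/2}\tilde g_2(t)\varphi_l(t)\big)\,y(\cdot,t)\,dt,
$$
using a properly supported quantization. Then
$$\theta S=R_0^*R_0-\sum_{l\ge1}R_l^*R_l+S_0,$$
where $S_0(t,t')$ is a smooth family of order zero. We can write $S_0=T_{A_2}$ with $A_2=-2\pi i(t-t')S_0(t,t')$. This family vanishes on $t=t'$.

Now use $[P,\theta T_A]=\theta'T_A+\theta T_{A_1}+\theta S$ and the skew-symmetry of $P$. Dropping the terms $-\|R_ly\|^2$, $l\geq 1$, gives for $y=y_n$
$$
\begin{aligned}
-\operatorname{Re}\langle\theta'T_Ay,y\rangle\le{}&\operatorname{Re}\big(\langle\theta T_Ay,Py\rangle+\langle\theta T_APy,y\rangle+\langle\theta T_{A_1}y,y\rangle\big)\\
&+\operatorname{Re}\langle T_{A_2}y,y\rangle+C_\theta\Big\|\int y\,dt\Big\|_{H^{1/2}}^2 .
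\end{aligned} \tag{8}
$$
To justify this, first mollify $y$ in $Y$. By Friedrichs' lemma, $y$ and $Py$ are both approximated in $L^2$. Also $\int y\,dt$ is approximated in $H^{1/2}$. So (8) passes to the limit.

Let $n\to\infty$ in (8). The second line tends to zero, by Lemma 4 and (6). By Lemma 4, (7) and condition 2, the limit of the remaining right side is at most $C\int\theta e\,ds$, with $C$ independent of $\theta$.

The left side tends to $-\int\theta'E\,ds$, where $E\,ds$ is the push-forward to the $s$-axis of $1_{\omega>0}\,\rho(t,t)\,\nu$. The two bounds on $E$ in (5) follow from (7), since $\rho>0$ and $g\circ\iota=1$ near $(s_0,p_0)$. Every nonnegative test function is a $C^1$ limit of squares of test functions, so $E'\le Ce$. This proves the claim.

### Step 3. There is no first crossing

Suppose $\Gamma=W_j\cap\operatorname{supp}\mu$ is nonempty. It is compact and relatively open in $\operatorname{supp}\mu$. Let
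$$s_0=\inf\{s\in[a_j,a_j']:\ \Gamma\cap\Sigma_s\ne\varnothing\}.$$
By (H1), $a_j<s_0<a_j'$. Also $\tau(s,\cdot)\le0$ on $\Gamma$ for $a_j\le s\le s_0$.

Cover the compact set $\{p\in\Gamma:\tau(s_0,p)=0\}$ by finitely many neighborhoods from the claim. For $s$ near $s_0$, they cover $\Gamma\cap\Sigma_s$. The sum $E$ of the corresponding energies therefore satisfies, near $s_0$,
$$C^{-1}e\le E\le Ce,\qquad E'\le CE.$$
It vanishes for $s<s_0$. The nonnegative function $\exp(-Cs)E(s)$ is nonincreasing, so $e=0$ almost everywhere near $s_0$.

On the other hand, there are times $s$ arbitrarily close to $s_0$ and points $p\in\Gamma$ with $\tau(s,p)>0$. Since $p\in\operatorname{supp}\mu$, the function $e$ is positive on an interval around such an $s$. This contradiction completes the induction. Hence $\mu=0$.

### Step 4. Varying operators

Pass to a subsequence with $\|(\psi_n,w_n)-(\psi,w)\|_{C^n}\le 2^{-n^2}$ near $\overline I\times K$. Take $\phi\in C_c^\infty(2/3,4/3)$ with $\phi(1)=1$. Then
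$$(\psi,w)+\sum_n\phi(2^n\lambda)\big((\psi_n,w_n)-(\psi,w)\big)$$
is smooth in $\lambda$ and equals $(\psi_n,w_n)$ at $\lambda=2^{-n}$.

Include $\lambda$ among the parameters $\alpha$ of Lemma 3. Then $G,\Phi,P,A,A_1,A_2$ depend smoothly on $\lambda$, and the cutoffs can be kept fixed. Use these objects at $\lambda=2^{-n}$ for the $n$th term.

All the bounds above are uniform in $n$. The operators of order zero converge in norm to their values at $\lambda=0$, and $\Phi$ converges in $C^\infty$. So Step 1, (6), (7) and the limit of (8) are unchanged. Step 3 involves only the limiting geometry. $\square$

## 5. Proof of Theorem 1

For each uniform family, Proposition 5 gives by contradiction
$$
\|f\|_{(m,0)}\le C\big(\|\chi Xf\|_{(m,1/2)}+\|f\|_{(m,-1/2)}\big) \tag{9}
$$
whenever $f\in\mathcal E'(K)$ and the left side is finite.

**(a)** Suppose $f\in H^{r-1/2}$ and $\chi Xf\in H^{r+1/2}$. Apply (9) with $m(\lambda)=\lambda^r/(1+\lambda/R)$ and let $R\to\infty$. This gives $f\in H^r$ and
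$$
\|f\|_{H^r}\le C\big(\|\chi Xf\|_{H^{r+1/2}}+\|f\|_{H^{r-1/2}}\big). \tag{10}
$$
Iteration removes the assumption $f\in H^{r-1/2}$. Thus $\mathcal N$ consists of smooth functions. It is finite-dimensional by (10) and Rellich's theorem.

If (1) failed, there would be $f_n\in\ker\Pi$ of unit $H^r$ norm with $\chi Xf_n\to0$ in $H^{r+1/2}$. A subsequence converges in $H^{r-1/2}$ to an element of $\mathcal N\cap\ker\Pi=0$. This contradicts (10).

By (1), the space $\chi X\mathcal E'(K)\cap H^{r+1/2}$ is closed in $H^{r+1/2}$. The operator $L_r$ is orthogonal projection onto it, followed by the inverse of $\chi X|_{\ker\Pi}$.

For optimality, Sard's theorem gives a covector over the interior of $K$ all of whose views in $\overline I$ have $\partial_s\tau\ne0$. Near it, $\chi X$ is a finite sum of graph FIOs of order $-1/2$. Wave packets there rule out an exponent below $1/2$.

**(b)** Let $\Delta_k=1_{[2^k,2^{k+1})}(\langle D\rangle)$. For fixed $N$, the weights
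$$m(\lambda)=(2^{-k}\lambda+2^k/\lambda)^{-N},\qquad k\ge0,$$
form a uniform family. In (9), absorb the part of the last term with $\langle\xi\rangle\geq 4C^2$. This gives constants $C_N$, independent of $k$, such that
$$
\|\Delta_kf\|_{L^2}\le C_N\big(\|\chi Xf\|_{(m,1/2)}^2+2^{-2kN}\|f\|^2_{H^{-N}}\big)^{1/2},\qquad f\in H^{1-N}\cap\mathcal E'(K).
$$
Extend the map $(\chi Xf,f)\mapsto\Delta_kf$ to the Hilbert direct sum without increasing its norm. We obtain $\Delta_kf=G_k\chi Xf+E_kf$, where $G_k$ and $E_k$ take values in $\Delta_kL^2$ and
$$\|G_kg\|_{L^2}\le C_N\|g\|_{(m,1/2)},\qquad \|E_kf\|_{L^2}\le C_N2^{-kN}\|f\|_{H^{-N}}.$$
Choose $N=N(k)\to\infty$ so slowly that $C_{N(k)}\le k$ for $k\ge k_0$. Define
$$L=\sum_{k\ge k_0}G_k1_{\langle D\rangle\le4^k}.$$
Each term is smoothing. Once $N(k)\ge|r|$, we have $m(\lambda)\le(2^{-k}\lambda)^r$. The $k$th term then has norm at most $k2^{-kr}$ from $H^{r+1/2}$ to $L^2$. This gives the stated continuity of $L$.

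For $f\in H^{-M}\cap\mathcal E'(K)$ and $N(k)\ge M+1$,
$$
\|\Delta_kf-G_k1_{\langle D\rangle\le4^k}\chi Xf\|_{L^2}=\|E_kf+G_k1_{\langle D\rangle>4^k}\chi Xf\|_{L^2}\le Ck\,2^{-k(N(k)-2M-1)}\|f\|_{H^{-M}}.
$$
This decreases faster than every power of $2^{-k}$. So $L\chi X-\mathrm{Id}$ is smoothing.

**(c)** Apply Proposition 5 with varying operators and with cutoffs exhausting $I$. It gives a neighborhood $\mathcal U$ of $(\psi,w)$ and a function $\chi_*\in C_c^\infty(I)$ such that
$$
\|f\|_{L^2}\le C\big(\|\chi_*X'f\|_{H^{1/2}}+\|f\|_{H^{-1/2}}\big),\qquad f\in L^2(K), \tag{11}
$$
for every transform $X'$ defined by an element of $\mathcal U$. As in (a), injectivity of $X'$ on $L^2(K)$ implies the estimate in (c).

Noninjectivity is a closed condition. Indeed, by (11), unit kernel elements of a convergent sequence of transforms have a nonzero weak limit point. It lies in the kernel of the limit transform.

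For density, fix $(\psi',w')\in\mathcal U$. By (11), the kernel of $\chi_*X'$ in $L^2(K)$ has a finite real basis $f_1,\dots,f_k$. Choose real smooth $\phi_i$ with $\int\phi_if_l=\delta_{il}$. Choose distinct times $s_i\in I\setminus\operatorname{supp}\chi_*$, and real cutoffs $\theta_i$ supported in that set with $\theta_i(s_l)=\delta_{il}$. Polar coordinates give
$$\int X'f(s,q)\,dq=\int w'\mathcal Jf\,dx$$
with a smooth $\mathcal J(s,x)>0$.

Replace $w'$ by $w'+\delta\mathcal J^{-1}\sum_i\theta_i(s)\phi_i(x)$ near $\overline I\times K$. This leaves $\chi_*X'$ unchanged, and it adds $\delta\,\mathrm{Id}$ to the matrix $\big(\int X'f_l(s_i,q)\,dq\big)$. The new transform is therefore injective for all small $\delta\ne0$. $\square$

## 6. Proof of Theorem 2

Differentiating $\beta$ gives, at any view,
$$
t\,b(t)=\eta\cdot z'(s)-\eta\cdot U^\epsilon(s,z(s)+tq). \tag{12}
$$

### The set $W$

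First let $\epsilon=0$. For each $p$, the function $\xi\cdot(x-z(s))$ changes sign in $I$, so it has a zero of odd order. Since $z',z'',z'''$ are linearly independent, the order is one or three.

A zero of order one is a simple view, by (12). A zero of order three forces $p=\pm p(x)$, where $p(x)=(x,-\mathbf n(s(x)))$. For this covector,
$$
\tau(s,p(x))=\frac{\kappa\,(u-\sin u)}{\sqrt{1+\kappa^2}\,|x-z(s)|},\qquad u=s-s(x). \tag{13}
$$
In particular $s(K)\subset I$.

Simple views persist under perturbation. So for small $\epsilon$ we have $W=W_1\sqcup(-W_1)$, where $W_1$ lies in an arbitrarily small neighborhood of $p(K)$. By (13), every view in $\overline I$ of a covector near $p(x)$ lies in a small interval about $s(x)$, on which $\partial_s^3\tau>0$. There are therefore at most three such views, counted with multiplicity.

Fix $x\in K$ and consider the system $\tau=\partial_s\tau=\partial_s^2\tau=0$ for $(s,\xi)$. At $\epsilon=0$ it has the solution $(s(x),-\mathbf n(s(x)))$. The point $x$ is not on a tangent line of the helix, so $\dot\gamma$ and $\partial_s\dot\gamma$ span $\mathbf n^\perp$ there. Together with $\partial_s^3\tau>0$, this makes the solution nondegenerate.

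The solution thus persists for small $\epsilon$, uniformly in $x$. The resulting covector has only one view, and that view is not simple, by (3). So $W$ contains a covector over $x$.

### Proof of (S)

Choose $[a_1,a_1']\subset I$ containing $s(K)$ in its interior. Then (H1) follows from (13) and the preceding discussion. Covectors in $W_1$ and all their mirrors have direction close to some $-\mathbf n(s)$, so they have $\xi_3<0$. Covectors in $-W_1$ have $\xi_3>0$. This gives (H3).

Suppose (H2) fails for a sequence $\epsilon_n\downarrow0$, at views $s_n$ of covectors $p_n\in W_1$. Along a subsequence, $p_n\to p(x_0)$ for some $x_0\in K$. Then
$$s_n\to s_0=s(x_0),\qquad q_n\to q_0=q(x_0),\qquad \eta_n\to-\mathbf n(s_0).$$
Let $\sigma_n$ be the value of $b_n$ at the parameter of $p_n$, and put
$$
F_n(t)=\frac{t\,(b_n(t)-\sigma_n)}{\epsilon_n},\qquad \mathcal V(t)=\mathbf n(s_0)\cdot V(s_0,z(s_0)+tq_0).
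$$
By (12), $F_n''\to\mathcal V''$ locally in $C^1$.

The limiting ray meets $K$ in a segment. On this segment $s(x)=s_0$ and $q(x)=q_0$, so $\mathcal V''=k_2$ and $\mathcal V'''=k_3$. Take a slightly larger parameter interval. For large $n$ it contains every $t$ with $x_{s_n,q_n}(t)\in K$, and on it
$$
F_n''(t)=0\ \Longrightarrow\ F_n'''(t)<0. \tag{14}
$$
Thus $F_n''$ has at most one zero, and that zero is simple. By Rolle's theorem, $F_n$ has at most three zeros with multiplicity. So $F_n=\phi\prod_i(t-t_i)$, with $\phi$ of constant sign and at most three factors.

The view is tame unless there are three zeros $t_1\le t_2\le t_3$ and $\phi>0$. We exclude this case.

* If $t_1=t_3$, then $F_n''(t_1)=0<F_n'''(t_1)$. This contradicts (14).
* If $t_1<t_3$, let $t'$ maximize $F_n$ on $[t_1,t_2]$ and let $t''$ minimize $F_n$ on $[t_2,t_3]$. Then $t'<t''$ and $F_n''(t')\le0\le F_n''(t'')$. If one of the intervals is a point, the corresponding inequality follows from the factorization. This also contradicts (14).

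Hence (H2) holds.

For the analytic statement we use [MST, Theorem 1.3]. It concerns an analytic double fibration transform with nonvanishing weight. Suppose $f$ vanishes on one side of a $C^2$ hypersurface near $x$, and the Bolker condition holds at a point of the canonical relation over a conormal at $x$. If the transform of $f$ vanishes near the corresponding data point, then $f=0$ near $x$.

Suppose $0\ne f\in\mathcal N$, and let $x\in\operatorname{supp}f$ maximize $x_1$. The covector $(x,(1,0,0))$ is not in $W$, so it has a simple view. This is the Bolker condition for $X$ restricted to a small neighborhood of $K$. The cited theorem gives $f=0$ near $x$, a contradiction.

### Proof of (U)

Let $x_0=z(s_0)+t_0q_0$ be the given interior point, with $s_0=s(x_0)$, and define $\mathcal V$ as above. Then $\mathcal V''(t_0)=0<\mathcal V'''(t_0)$. Put $t_\pm=t_0\pm\delta$, and let $\ell$ be the affine function that agrees with $\mathcal V$ at $t_\pm$. Taylor's formula gives
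$$
(\mathcal V-\ell)'(t_\pm)=\tfrac13\mathcal V'''(t_0)\delta^2+O(\delta^3).
$$
Fix $\delta>0$ so small that both values are positive and both points $x_\pm=z(s_0)+t_\pm q_0$ are interior to $K$.

Let $\mathbf e=\mathbf n(s_0)\times q_0$, so that $\mathbf e\cdot z'(s_0)\ne0$. On the ray $(s_0,q_0)$, take $\eta=-\mathbf n(s_0)+\alpha\mathbf e$. By (12), the equations $b(t_-)=b(t_+)=\sigma$ form a linear system for $(\alpha,\sigma)$. It is invertible for small $\epsilon$, and its solution is $O(\epsilon)$.

We obtain two covectors $p_\pm=p(x_\pm)+O(\epsilon)$ that are mirrors of each other at the view $s_0$. By (12), $t(b-\sigma)/\epsilon\to\mathcal V-\ell$ in $C^1$. Hence (3) and (13) give
$$
\partial_s\tau(s_0,p_\pm)\ge c\epsilon,\qquad \partial_s^2\tau(s_0,p_\pm)=O(\epsilon),\qquad \partial_s^3\tau(s,p_\pm)\ge 6c\ \text{ for $s$ near }s_0,
$$
with $c>0$ independent of $\epsilon$. For $u\neq 0$ in a fixed neighborhood of $0$ and small $\epsilon$, it follows that
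$$
\tau(s_0+u,p_\pm)/u\ \ge\ c\epsilon-C\epsilon|u|+cu^2\ >\ 0 .
$$
By (13), there are no other views in $\overline I$. So each of $p_\pm$ has exactly one view. That view is nondegenerate, and the two covectors share the same data covector.

Let $G$ be a microlocal right inverse of the elliptic graph FIO given by $X$ near $p_+$. Let $B$ be of order zero, elliptic at $p_-$, and microsupported sufficiently close to $p_-$. Choose $B$ and $G$ so that their outputs are supported in disjoint compact subsets of the interior of $K$. Put
$$A=B-GXB.$$
This operator is bounded on every Sobolev space. Covectors near $p_\pm$ also have only one view, so $\chi XA$ is smoothing.

If the wave front set of $g$ is the ray through $p_-$, then $Ag$ is nonsmooth and has smooth data. Next let $g_k$ be smooth wave packets concentrating at $p_-$, normalized in $H^r$. Then
$$\|Ag_k\|_{H^r}\ge c',\qquad \|Ag_k\|_{H^{r-1}}\to0,\qquad \chi XAg_k\to0\ \text{ in }C^\infty$$
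for some $c'>0$. So (2) fails.

### Openness and density

Condition (S) is open by compactness. Condition (U) is open because $k_3$ is the derivative of $k_2$ along the ray in direction $q(x)$, so a zero with $k_3>0$ persists.

If (S) fails, there is $x_0\in K$ with $k_2(x_0)=0\le k_3(x_0)$. Take an interior point $x_*$ close to $x_0$, and put $\ell(y)=q(x_*)\cdot(y-x_*)$. Near $K$, add to $V$ the field
$$\big(-k_2(x_*)\,\ell^2/2+\delta\,\ell^3/6\big)\,\mathbf n(s(x_*)).$$
This is arbitrarily small when $\delta>0$ is small and $x_*$ is close enough to $x_0$. The new field has $k_2(x_*)=0<k_3(x_*)$, so it satisfies (U). $\square$
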